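# A short proof of the existence of traveling fronts in lateral inhibition neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyson proved that neural fields with a Mexican hat kernel and a smoothed Heaviside firing rate have traveling fronts for an explicit range of smoothing widths. His proof continues the Heaviside front by repeated use of the implicit function theorem. We obtain the same theorem, under weaker hypotheses, from one calculus lemma and one application of Schauder's theorem. A comparison of crossing points then gives his uniqueness and continuation theorems, and extends uniqueness beyond the perturbative regime.

## 1. Setting and results

We study traveling waves $u=U(x+\mu t)$ of $u_t+u=K*S(u)$, that is, solutions of
$$\mu U'+U=K*S(U).\tag{1}$$
Fix $\theta\in(0,\frac12)$. For $0<\tau\le 1-2\theta$ put $J=[\theta,\theta+\tau]\subset[\theta,1-\theta]$. We assume throughout:

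- **(K)** $K$ is even, continuous and integrable, with $K(\pm\infty)=0$ and $\int K=1$. For some $M>0$, $K(x)>0$ if $|x|<M$ and $K(x)<0$ if $|x|>M$.
- **(S)** $S$ is the continuous distribution function of a probability measure $dS$ on $J$, whose mean $m=\int t\,dS(t)$ is at most $\frac12$.

Dyson [1] assumes more: $K$ lies in $W^{1,1}$, is smooth away from $0$ and decays exponentially, and $S$ is smooth and symmetric about the midpoint of $J$. In his case $m=\theta+\tau/2\le\frac12$.

A **front** is a solution $(U,\mu)$ of (1) with $U\in C^1$, $\mu\ge0$, $U(-\infty)=0$, $U(\infty)=1$, and $U'>0$ wherever $U\in J$. This is condition (A2) of [1]. We always translate so that $U(0)=\theta$. The **width** of the front is the number $a$ with $U(a)=\theta+\tau$.

### The constants

Let $W(z)=\int_{-\infty}^zK$, and note that $W(z)+W(-z)=1$. For real $\mu$ put
$$E_\mu f(z)=\int_0^\infty e^{-s}f(z-\mu s)\,ds,\qquad W_\mu=E_\mu W .$$
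For bounded continuous $f$, the function $E_\mu f$ is the only bounded solution $V$ of $\mu V'+V=f$.

For $\delta\in(0,\frac12]$ there is a unique $v_\delta$ with $W_{v_\delta}(0)=\delta$, and $V_\delta=W_{v_\delta}$ is the front for the Heaviside rate with threshold $\delta$. For $L>0$ define
$$\omega(L,\tau)=\min\Big\{V_\delta(L-y)-V_\delta(-y):\ 0\le y\le L,\ \ \theta\le\delta\le\min(\theta+\tau,\tfrac12)\Big\}.$$
The $\tau\in(0,1-2\theta]$ satisfying $\tau\le\omega(L,\tau)$ form a nonempty interval $(0,\tau_L]$. These facts are proved in Section 2.

Dyson defines $\sigma_1\in(0,M)$ and $\sigma_2>0$ by
$$V_\theta'(-\sigma_1)=0,\qquad \int_{-\infty}^{-M-\sigma_2}K+\int_{-M}^{-M+\sigma_2}K=\theta,$$
and sets $\sigma=\min(\sigma_1,\sigma_2)$. His constant $\tau^*(\theta)$ is our $\tau_\sigma$.

For existence we need only the number $\ell\in(0,M)$ defined by $W(\ell-M)=\theta$. Since $W(\sigma_2-M)=\theta+\int_{-M-\sigma_2}^{-M}K<\theta$, we have
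$$\sigma\le\sigma_2<\ell.\tag{2}$$

### Previous results

For nonnegative kernels and smooth rates, existence and uniqueness of fronts are due to Ermentrout and McLeod [4]; see also Chen [5]. For lateral inhibition kernels, Zhang [6] and Dyson [2] treated Heaviside rates. Guo [7] treated a piecewise linear rate with a particular kernel.

For the present problem the best results I know are those of Dyson [1], and I know of no other proof of them. In the numbering of the arXiv version they are:

- **Main existence theorem (Theorem 2.4).** For every $\tau\le\tau^*$ there is a front of width at most $\sigma$.
- **Perturbation theorem (Theorem 2.2).** For $\tau$ below some unspecified $\delta_0>0$ there is exactly one front. It has positive speed and small width, and is smooth with all derivatives vanishing at infinity.
- **Continuation criterion (Theorem 2.3).** Along an $L^1$-continuous family of rates, a front of width at most $\sigma$ yields fronts for all slightly larger $\tau$. Existence of a front of width at most $\sigma$ passes to increasing limits of $\tau$.

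### What is new

**Theorem 1 (existence).** *If $0<L<\ell$ and $\tau\le\tau_L$, there is a front of width at most $L$.*

*Moreover, for any $\tau$, every front has speed $\mu=v_\delta$ for some $\delta\le\frac12$ with $\theta<\delta<\theta+\tau$, and $\mu=0$ if and only if $m=\frac12$.*

By (2) we may take $L=\sigma$. This is Dyson's main theorem, including the endpoint $\tau=\tau^*$ and the standing front when $\tau^*=1-2\theta$. The restriction $L\le\sigma_1$ turns out to be unnecessary for existence, and $L\le\sigma_2$ is relaxed to $L<\ell$.

**Theorem 2 (uniqueness).** *For every $\tau$ there is at most one front of width at most $\sigma_1$. If $\tau\le\min(\theta,\tau^*)$, there is exactly one front, with no restriction on its width.*

**Theorem 3 (continuation).** *Let $(S_n,\tau_n)$ and $(S,\tau)$ satisfy (S), with $\tau_n\to\tau$ and $\|S_n-S\|_{L^1}\to0$.*

*(a) If every $S_n$ has a front of width at most $\sigma$, then so does $S$.*

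*(b) If $S$ has a front $(U_0,\mu_0)$ of width at most $\sigma$, then for all large $n$ the rate $S_n$ has a front $(U_n,\mu_n)$, with $\mu_n\to\mu_0$ and $U_n\to U_0$ uniformly.*

The remaining assertions of the perturbation theorem are checked in Section 5.

The main contribution is the proof of Theorem 1, which is complete in Sections 2 and 3. The proof in [1] needs simplicity of a zero eigenvalue, positivity of an adjoint eigenfunction, the Fredholm alternative, a singular implicit function argument at $\tau=0$, and a five-interval analysis of limiting profiles. We work at a fixed $\tau$ and never linearize. The key observation is that $E_\mu$ preserves the property of crossing a level exactly once. Beyond elementary analysis we use only Helly's selection theorem and Schauder's theorem: a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

**Credit for ideas.** Kishimoto and Amari [8] used Schauder's theorem for stationary bumps. Viewing $S$ as an average of Heaviside functions follows Coombes and Schmidt [9]. Truncating the problem and fixing the speed by a normalization goes back to [10]. Lemma 1(a) is the simplest case of variation diminishing [11], and Lemma 1(b) appears for Heaviside fronts in [3, §3.1]. Identity (5) is a form of the speed formula of [4]. The function $\omega$, and the speed and width bounds for true fronts, are from [1]. Lemma 4 is a sliding argument in the spirit of [12]. Everything we need from these sources is proved below.

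## 2. The crossing lemma

A **profile** is a $C^1$ function $f$ with bounded derivative, $f(-\infty)=0$ and $f(\infty)=1$. Each $E_\mu$ maps profiles to profiles, and
$$\|E_\mu f-E_\lambda \tilde f\|_\infty\le|\mu-\lambda|\,\|f'\|_\infty+\|f-\tilde f\|_\infty.\tag{3}$$
We say that $f$ **crosses** $t$ at $z$ if $f<t$ on $(-\infty,z)$, $f>t$ on $(z,\infty)$, and $f'(z)>0$. The last condition in the definition of a front says exactly that $U$ crosses every level in $J$.

**Lemma 1.** *Let $f$ be a profile and $t\in(0,1)$.*

*(a) If $f$ crosses $t$, then so does $E_\mu f$ for every real $\mu$.*

*(b) If $E_\mu f$ crosses $t$ at $z$, then $E_\lambda f(z)-t$ has the sign of $\mu-\lambda$ for every real $\lambda$.*

*(c) If $f$ crosses $t$, then exactly one real $\mu$ satisfies $E_\mu f(0)=t$. This $\mu$ depends continuously on such pairs $(f,t)$, with the supremum norm on $f$.*

*Proof.* Write $V=E_\mu f$.

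(a) Let $\mu>0$ and $h(z)=e^{z/\mu}(V(z)-t)$. Then $h(-\infty)=0$, $h>0$ near $+\infty$, and $\mu h'=e^{z/\mu}(f-t)$. So $h'$ is negative before the crossing point of $f$ and positive after it. Hence $h$ has exactly one zero, at which $h'>0$, and $V$ crosses $t$ there. The case $\mu<0$ follows by the reflection $f(z)\mapsto1-f(-z)$, and $\mu=0$ is trivial.

(b) Applying $E_\lambda$ to $f=(V+\lambda V')+(\mu-\lambda)V'$ gives $E_\lambda f=V+(\mu-\lambda)E_\lambda V'$. Now $E_0V'(z)=V'(z)>0$, and for $\lambda\ne0$
$$E_\lambda V'(z)=\int_0^\infty e^{-s}\,\frac{V(z)-V(z-\lambda s)}{\lambda}\,ds>0 .$$

(c) The function $\mu\mapsto E_\mu f(0)$ is continuous, with limit $1$ at $-\infty$ and $0$ at $+\infty$. So it takes the value $t$ at some $\mu$. By (a) and (b), $E_{\mu-\varepsilon}f(0)>t>E_{\mu+\varepsilon}f(0)$ for every $\varepsilon>0$. This gives uniqueness. It also gives continuity, since for fixed $\varepsilon$ these inequalities survive small changes of $(f,t)$. ∎

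The profile $W$ is negative on $(-\infty,-M]$, exceeds $1$ on $[M,\infty)$, and has positive derivative in between. So $W$, and by (a) **every $W_\mu$, crosses every level in $(0,1)$**.

By (c), $v_\delta$ is well defined and continuous in $\delta$. Since $W(0)=\frac12$, part (b) gives $v_\delta>v_{1/2}=0$ for $\delta<\frac12$. A front for the Heaviside rate with threshold $\delta$, translated to cross $\delta$ at $0$, solves $\mu U'+U=W$. So $(V_\delta,v_\delta)$ is the unique such front, which settles the case $\tau=0$.

Because $V_\delta$ crosses $\delta$ at $0$, the number $\omega(L,\tau)$ is the minimum of a positive continuous function over a compact rectangle. It is therefore positive, continuous and nonincreasing in $\tau\ge0$. This justifies the definition of $\tau_L$.

## 3. Existence

We first solve a truncated problem, in which everything to the right of $L$ is forced to fire.

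For $L>0$, an **$L$-front** is a pair $(U,\mu)$, with $\mu$ real, such that $U$ is a profile crossing every level in $J$, $U(0)=\theta$, and
$$U=E_\mu(K*g),\qquad\text{where } g=S\circ U \text{ on }(-\infty,L),\quad g=1\text{ on }[L,\infty).$$
For $t\in J$ put $x(t)=\min(U^{-1}(t),L)$. Then $x:J\to[0,L]$ is continuous and nondecreasing, and $x(\theta)=0$. Also $\theta\le U(x(t))\le t$, and $U(x(t))=t$ if $x(t)<L$.

The function $g$ is the distribution function of the image of $dS$ under $x$. By Fubini's theorem $K*g=\int W(\cdot-y)\,dg(y)$, and so
$$U(z)=\int W_\mu(z-y)\,dg(y)=\int_JW_\mu\big(z-x(s)\big)\,dS(s).\tag{4}$$

**Lemma 2.** *If $0<L<\ell$, an $L$-front exists.*

*Proof.* Let $\mathcal G$ be the set of distribution functions of probability measures on $[0,L]$. It is a convex subset of $L^1(0,L)$, and it is compact by Helly's theorem.

For $g\in\mathcal G$ consider the profile $f=K*g=\int W(\cdot-y)\,dg(y)$. Since $W<\theta$ on $(-\infty,\ell-M)$ and $W(z)=1-W(-z)$,
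$$f<\theta\ \text{ on }(-\infty,L-M],\qquad f>1-\theta\ \text{ on }[M,\infty).$$
On $(L-M,M)$ we have $f'=\int K(\cdot-y)\,dg(y)>0$. So $f$ crosses every level in $[\theta,1-\theta]\supset J$.

By Lemma 1 there is a unique $\mu_g$ for which $U_g=E_{\mu_g}(K*g)$ satisfies $U_g(0)=\theta$, and $U_g$ crosses every level in $J$. Hence $S\circ U_g$ is nondecreasing and vanishes on $(-\infty,0]$. Define $Tg\in\mathcal G$ to be $S\circ U_g$ on $(-\infty,L)$ and $1$ on $[L,\infty)$.

We have $\|K*g-K*\tilde g\|_\infty\le\|K\|_\infty\|g-\tilde g\|_{L^1}$. By Lemma 1(c) and (3), the map $g\mapsto(U_g,\mu_g)$ is continuous, with the supremum norm on $U_g$. So $T$ is continuous. Schauder's theorem gives $g=Tg$, and then $(U_g,\mu_g)$ is an $L$-front. ∎

**Lemma 3.** *Every $L$-front has $\mu=v_\delta\ge0$ for some $\delta$ with $\theta<\delta\le\min(\theta+\tau,\frac12)$.*

*Proof.* Let $a=x(\theta+\tau)$. The measure $dg$ is carried by $(0,a]$, where $U\in J$ and hence $U'>0$. Integrate $\mu U'+U=K*g$ against $dg$ and use $W(z-y)+W(y-z)=1$:
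$$\mu\int U'\,dg+\int U\,dg=\iint W(z-y)\,dg(y)\,dg(z)=\tfrac12.\tag{5}$$
Since $\int U\,dg=\int U(x(t))\,dS(t)\le m\le\frac12$, we get $\mu\ge0$. By Lemma 1(b), $\delta:=W_\mu(0)\le W_0(0)=\frac12$.

By (4), $U(0)=\theta$ is an average of values of $W_\mu$ on $[-a,0)$, and $U(a)\le\theta+\tau$ is an average of its values on $[0,a)$. As $W_\mu$ crosses both $\theta$ and $\theta+\tau$, it follows that $\theta<W_\mu(0)\le\theta+\tau$. ∎

If $U(L)\ge\theta+\tau$, the truncation has no effect: $g=S\circ U$ on all of $\mathbb R$. Since $\mu\ge0$ by Lemma 3,
$$\text{the fronts of width at most $L$ are exactly the $L$-fronts with } U(L)\ge\theta+\tau.\tag{6}$$

**Proof of Theorem 1.** Take the $L$-front of Lemma 2. By (4) and Lemma 3,
$$U(L)-\theta=\int\big[V_\delta(L-y)-V_\delta(-y)\big]\,dg(y)\ \ge\ \omega(L,\tau)\ \ge\ \tau .$$
By (6), it is a front of width at most $L$.

For the second assertion, any front of width $a$ is an $a$-front, so Lemma 3 applies. Now $dg$ has no atom at $a$, so the last step of that proof gives $\delta<\theta+\tau$. Also $\int U\,dg=m$, so (5) shows that $\mu=0$ if and only if $m=\frac12$. ∎

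## 4. Uniqueness

**Lemma 4.** *Let $(U_0,\mu_0)$ be a front of width at most $L$, and suppose $W_{\mu_0}'>0$ on $[-L,L]$. Then it is the only $L$-front.*

*Proof.* Let $(U,\mu)$ be an $L$-front, with $g$ and $x$ as above. Let $x_0=U_0^{-1}$ on $J$, and put $d=x-x_0$ and $\tilde U=E_{\mu_0}(K*g)$. Since $t=U_0(x_0(t))$, formula (4) for $U_0$ and its analogue for $\tilde U$ give, for $t\in J$,
$$\tilde U(x(t))-t=\int_J\Big[W_{\mu_0}\big(x(t)-x(s)\big)-W_{\mu_0}\big(x_0(t)-x_0(s)\big)\Big]\,dS(s).\tag{7}$$
All arguments of $W_{\mu_0}$ lie in $[-L,L]$, so the integrand has the sign of $d(t)-d(s)$. By Lemma 1(b), $\tilde U(x(t))-U(x(t))$ has the sign of $\mu-\mu_0$.

Suppose $\mu>\mu_0$, and let $t$ minimize $d$. We may assume $x(t)<L$: otherwise $d(t)\ge0=d(\theta)$, and we take $t=\theta$. Then $\tilde U(x(t))>U(x(t))=t$, while the right side of (7) is at most $0$. This is a contradiction.

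So $\mu\le\mu_0$. Let $t$ maximize $d$. Then $\tilde U(x(t))\le U(x(t))\le t$, while the right side of (7) is at least $0$. Equality must hold throughout, so $\mu=\mu_0$ and $d$ is constant $dS$-almost everywhere. By (4), $U$ is a translate of $U_0$. Both cross $\theta$ at $0$, so $U=U_0$. ∎

To apply the lemma we show that
$$W_\mu'>0\ \text{ on }[-\sigma_1,\sigma_1]\quad\text{whenever $\mu$ is the speed of a front.}\tag{8}$$
By Lemmas 3 and 1(b), $0\le\mu<v_\theta$. For $\mu=0$ we have $W_0'=K$, and (8) holds because $\sigma_1<M$. For $\mu>0$, $W_\mu'(z)$ is a positive multiple of
$$I(z,\mu)=\int_{-\infty}^ze^{(y+M)/\mu}K(y)\,dy .$$
For $|z|\le M$ this is strictly increasing in $z$. It is strictly decreasing in $\mu$, because $(y+M)K(y)>0$ for almost every $y<M$. As $I(-\sigma_1,v_\theta)=0$, (8) follows. (The inequalities $I(-M,v_\theta)<0<I(0,v_\theta)$ also show that $\sigma_1$ is well defined.)

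**Lemma 5.** *If $L>0$ and $\tau\le\min(\theta,\tau_L)$, every front has width at most $L$.*

*Proof.* Let the front have width $a$ and speed $v_\delta$. By (4),
$$\tau=\int\big[V_\delta(a-y)-V_\delta(-y)\big]\,dg(y).$$
So some interval $[b,c]\ni0$ of length $a$ has $V_\delta(c)-V_\delta(b)\le\tau$. Since $V_\delta(b)\le\delta\le V_\delta(c)$ and $\tau\le\theta<\delta\le\frac12$, both end values lie in $(0,1)$. As $V_\delta$ crosses every level in $(0,1)$, it is strictly increasing on $[b,c]$. If $a>L$, a subinterval of length $L$ containing $0$ gives $\omega(L,\tau)<\tau$, contrary to $\tau\le\tau_L$. ∎

**Proof of Theorem 2.** The first assertion follows from (6), (8) and Lemma 4 with $L=\sigma_1$. If $\tau\le\min(\theta,\tau^*)$, a front exists by Theorem 1, and every front has width at most $\sigma\le\sigma_1$ by Lemma 5. ∎

## 5. Continuation, regularity and the Heaviside limit

**Proof of Theorem 3.** The $S_n$ are distribution functions and $S$ is continuous, so $S_n\to S$ uniformly. Fix $L<\ell$, and let $(U_n,\mu_n)$ be any $L$-front for $S_n$. In the notation of Lemma 2 it equals $(U_{g_n},\mu_{g_n})$, where $g_n\in\mathcal G$ and $g_n=S_n\circ U_n$ on $(0,L)$.

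The set $\mathcal G$ is compact, and the continuous map $g\mapsto(U_g,\mu_g)$ does not depend on the firing rate. So every subsequence has a further subsequence along which $g_n\to g$, $\mu_n\to\mu_g$, and $U_n\to U_g$ uniformly. In the limit $g=Tg$, so $(U_g,\mu_g)$ is an $L$-front for $S$.

(a) Take $L=\sigma$ and the given fronts. The inequality $U_n(L)\ge\theta+\tau_n$ passes to the limit, and (6) applies.

(b) By (2) and (8), we can choose $L\in(\sigma,\ell)$ with $W_{\mu_0}'>0$ on $[-L,L]$. Take the $L$-fronts for $S_n$ given by Lemma 2. By Lemma 4 their only limit point is $(U_0,\mu_0)$, so they converge to it. Since $U_0(L)>\theta+\tau$, we have $U_n(L)>\theta+\tau_n$ for large $n$, and (6) applies. ∎

We finish by checking the rest of Dyson's perturbation theorem, with the explicit value $\delta_0=\min(\theta,\tau^*)$. Existence and uniqueness are given by Theorem 2.

*Speed and formula.* For his symmetric rates, $\tau<\delta_0$ gives $m<\frac12$, so $\mu>0$ by Theorem 1. His integral formula for $U$ is $U=E_\mu(K*S(U))$.

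*Regularity.* Let $S\in C^\infty$ and $\mu>0$. The equation $\mu U'=K*S(U)-U$ gives $U'(\pm\infty)=0$. Suppose $U',\dots,U^{(j)}$ are continuous and vanish at infinity. Then so do the first $j$ derivatives of $S(U)$ and of $K*S(U)$, and the equation gives the same for $U^{(j+1)}$. So $U$ is smooth and all its derivatives vanish at infinity.

*The limit $\tau\to0$.* The width tends to $0$ by Lemma 5, since $L>0$ there is arbitrary. By Lemma 3, $\mu\to v_\theta>0$. As $W$ and $K$ are uniformly continuous, $K*g\to W$ and $(K*g)'\to K$ uniformly. By (3), $U\to V_\theta$ uniformly, and by (1) the same holds for the first two derivatives.

Thus all three theorems of [1] are recovered. We make no claim about uniqueness among fronts wider than $\sigma_1$ when $\tau>\min(\theta,\tau^*)$.
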